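\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
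\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Dilations of commuting $C_0$-semigroups]{Dilations of commuting
$C_0$-semigroups with unbounded generators and the exact scope of complete
dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahya proved that $d$ commuting $C_0$-semigroups with bounded generators on a
Hilbert space have a regular unitary dilation exactly when the generators are
completely dissipative. Our first main result removes the boundedness
assumption, by means of quadratic forms which need only be tested on a joint
core. It also shows that, if the inequalities involving both of two fixed
indices $p,q$ are omitted, the remaining ones characterise the unitary
dilations which are regular on $\{t_pt_q\geq0\}$. Our second main result is
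that one can go no further: complete dissipativity of prescribed subfamilies
forces a unitary dilation if and only if these include the whole family or two
subfamilies with $d-1$ members. The counterexamples can be taken to be
matrices, and they show for every $d\geq3$ that the hypothesis of the discrete
dilation theorem of Barik and Das is best possible in the same sense. We also
determine the optimal constant $2\sqrt d/(d+1)$ in Dahya's norm criterion,
previously $2^{1/d}-1$, and end with an application to the von Neumann
polynomial inequality.
\end{abstract}

\maketitle

\section{Introduction}

A dilation presents a dissipative evolution as the compression of a reversible
one. By the work of Sz.-Nagy, every contraction and every contractive
$C_0$-semigroup on a Hilbert space has a unitary dilation (see \cite{NF}).
And\^o \cite{Ando} extended this to two commuting contractions, and
S\l oci\'nski \cite{Slocinski} and Ptak \cite{Ptak} to two commuting
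contractive semigroups. From three onwards dilations can fail to exist
\cite{Parrott,Varopoulos,Dahya3}, and further hypotheses are needed.

Let $d\in\N$, write $[d]=\{1,\ldots,d\}$, and let $T_1,\ldots,T_d$ be commuting
$C_0$-semigroups on a Hilbert space $\cH$ with generators $A_1,\ldots,A_d$. We
regard them as the \emph{marginals} of the $d$-parameter $C_0$-semigroup
$T(\bt)=\prod_iT_i(t_i)$. Given $\R_{\geq0}^d\subseteq\Omega\subseteq\R^d$, an
\emph{$\Omega$-regular unitary dilation} of $T$ consists of a strongly
continuous unitary representation $U$ of $\R^d$ on a Hilbert space $\cH'$ and
an isometry $r:\cH\to\cH'$ such that
\begin{equation}\label{eq:dilation}
  T(\bt^-)^*T(\bt^+)=r^*U(\bt)r\qquad\text{for all }\bt\in\Omega,
\end{equation}
where $\bt^\pm$ are the coordinatewise positive and negative parts. The extreme
cases $\Omega=\R^d_{\geq0}$ and $\Omega=\R^d$ are the usual \emph{unitary
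dilations} and \emph{regular unitary dilations}.

Regular dilations were characterised by Brehmer \cite{Brehmer} for tuples of
operators, and by Ptak \cite{Ptak} in terms of the values of a semigroup. For
unitary dilations, Le~Merdy \cite{LeMerdy} used a functional calculus, and
Shamovich and Vinnikov \cite{SV} gave sufficient conditions by means of
operator vessels. Dahya \cite[Theorem~1.1]{Dahya1} showed that, for
\emph{bounded} generators, regular dilatability amounts to the positivity of
certain dissipation operators indexed by the sets $K\subseteq[d]$. He called
this \emph{complete dissipativity}, and asked whether the notion and the theorem
survive for unbounded generators \cite[\S4.1]{Dahya1}. In \cite{Dahya2} he
treated that case through polynomial bounds and through the complete
dissipativity of the Hille or Yosida approximants, which have bounded
generators.

In the discrete setting, less than Brehmer's full condition suffices for a
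dilation. Following Ga\c spar and Suciu \cite{GS} for $d=3$, and Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} for strict
contractions, Barik and Das \cite{BD} proved that two subtuples of length $d-1$
satisfy Brehmer's condition if and only if the whole tuple has a dilation which
is regular on both subtuples.\footnote{Their condition is stated for the
adjoints of the operators used here.} To our knowledge it has not been decided
whether Brehmer's condition on fewer or smaller subtuples could still force a
dilation.

In \S\ref{sec:def} we attach to arbitrary generators the \emph{dissipation
forms}
\begin{equation}\label{eq:form}
  \fs_K(\xi)=\Big(-\frac12\Big)^{|K|}\sum_{C\subseteq K}
  \ip{A(C)\xi}{A(K\setminus C)\xi},\qquad A(C)=\prod_{i\in C}A_i,
\end{equation}
on their natural domains $\cD_K$. Call $L\subseteq[d]$ \emph{admissible} if
$L=\emptyset$ or $|L|=2$, and put
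\[
  \Sigma_L=\{\emptyset\neq K\subseteq[d]\mid|K\cap L|\leq1\},\qquad
  \Omega_L=\{\bt\in\R^d\mid t_pt_q\geq0\text{ for all }p,q\in L\}.
\]
Thus $\Sigma_\emptyset$ consists of all non-empty subsets and
$\Omega_\emptyset=\R^d$. The identities of \S\ref{sec:alg} lead in
\S\ref{sec:main} to the first main result.

\begin{thm}[Classification via dissipation forms]\label{thm:class}
Let $T$ be a $d$-parameter $C_0$-semigroup on $\cH$, with possibly unbounded
generators, and let $L$ be admissible. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $T$ has an $\Omega_L$-regular unitary dilation.
\item $\fs_K\geq0$ on $\cD_K$ for all $K\in\Sigma_L$.
\item There is a joint core on which $\fs_K\geq0$ for all $K\in\Sigma_L$.
\item $T$ is contractive, and the Brehmer operators of its cogenerators satisfy
$\Delta_K(V)\geq0$ for all $K\in\Sigma_L$.
\item $T$ is the pointwise strong limit of a net of $d$-parameter
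$C_0$-semigroups on $\cH$ which satisfy {\upshape(1)}.
\end{enumerate}
\end{thm}

The case $L=\emptyset$ extends \cite[Theorem~1.1]{Dahya1} to all generators, by
a condition on the generators themselves. The case $d=|L|=2$ is the theorem of
S\l oci\'nski and Ptak. In general the case $|L|=2$ is a continuous counterpart
of the theorem of Barik and Das, with regularity on a larger set.

The second main result, proved in \S\ref{sec:ex}, shows that
Theorem~\ref{thm:class} is the end of the road, even if one asks for no
regularity at all.

\begin{thm}[Optimality]\label{thm:opt}
Let $d\geq3$ and let $\cF$ be any collection of subsets of $[d]$. The following
are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\cF$ contains $[d]$, or two different sets with $d-1$ elements.
\item Every $d$-parameter $C_0$-semigroup for which $(A_i)_{i\in F}$ is
completely dissipative for all $F\in\cF$ has a unitary dilation.
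\item Statement {\upshape(2)} holds for contractive semigroups on
finite-dimensional spaces.
\item Every commuting $d$-tuple $V$ of contractions for which $(V_i)_{i\in F}$
is Brehmer positive for all $F\in\cF$ has a unitary dilation.
\end{enumerate}
\end{thm}

The implication (1)$\,\Rightarrow\,$(4) is due to Barik and Das. The substance
of the theorem is the necessity of (1). It shows, for instance, that the
dissipation inequalities of order at most $d-1$ always force a unitary
dilation, whereas those of order at most $d-2$ never do when $d\geq3$. As a
consequence, Theorem~\ref{thm:class} lists all the systems of dissipation
inequalities that characterise a dilation property of the form
\eqref{eq:dilation} over a union of orthants and their faces (a \emph{sign
cone}, see Definition~\ref{def:cone}).

\begin{cor}[No further classifications]\label{cor:nofurther}
Let $\Omega\subseteq\R^d$ be a sign cone and $\Sigma$ any collection of
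non-empty subsets of $[d]$. Suppose that a $d$-parameter $C_0$-semigroup on a
finite-dimensional space has an $\Omega$-regular unitary dilation if and only
if $\fs_K\geq0$ for all $K\in\Sigma$. Then $\Sigma=\Sigma_L$ for an admissible
$L$. Moreover, for $d\geq3$ no collection $\Sigma$ characterises the existence
of unitary dilations.
\end{cor}

In \S\ref{sec:main} we also treat infinite families, obtain a generation
theorem of Lumer--Phillips type, and make the norm criterion of
\cite[Theorem~1.3]{Dahya1} sharp.

\begin{thm}[Sharp norm conditions]\label{thm:norm}
Let $\rho_1,\ldots,\rho_d\in[0,1)$ and $\kappa_i=2\rho_i/(1+\rho_i^2)$. The
conditions
\[
  \|A_i+\omega_iI\|\leq\kappa_i\omega_i\quad\text{for some }\omega_i>0
  \qquad(i\in[d])
\]
on bounded generators guarantee a regular unitary dilation if and only if
$\sum_i\rho_i^2\leq1$. In particular, for $d\geq2$ the constant $2^{1/d}-1$ in
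{\upshape\cite[Theorem~1.3]{Dahya1}} can be replaced by $2\sqrt d/(d+1)$, and
by nothing larger.
\end{thm}

Finally, \S\ref{sec:vN} turns to the von Neumann inequality. The case
$L=\emptyset$ of the next theorem is known \cite{Dahya1,Dahya2}.

\begin{thm}[Classification via polynomial bounds]\label{thm:poly}
The conditions of Theorem~\ref{thm:class} hold if and only if
\begin{equation}\label{eq:vN}
  \|f(T_1(t_1),\ldots,T_d(t_d))\|\leq\sup_{z\in\Torus^d}|f(z)|
\end{equation}
under regular evaluation, for all Laurent polynomials $f$ with exponents in
$\Omega_L$ and all $\bt\in\R^d_{\geq0}$. It suffices to consider $\bt$ near $0$.
\end{thm}

For $d=3$ the optimality is visible already for scalar polynomials.

\begin{prop}\label{prop:nine}
There are three commuting contractive $C_0$-semigroups on $\C^9$, two of which
doubly commute, for which \eqref{eq:vN} fails for some $\bt$ and some
$f\in\C[z_1,z_2,z_3]$.
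\end{prop}

\section{Definitions}\label{sec:def}

We use the following notation.
\begin{itemize}
\item $\be_1,\ldots,\be_d$ is the standard basis of $\R^d$, and empty products
equal the identity.
\item For a commuting tuple $V=(V_1,\ldots,V_d)$ of bounded operators we write
$V(C)=\prod_{i\in C}V_i$ and $V^{\bn}=\prod_iV_i^{n_i}$. The maps
$\Phi_i(X)=V_i^*XV_i$ commute, and the \emph{Brehmer operators} are
\[
  \Delta_K(V)=\prod_{i\in K}(\id-\Phi_i)(I)
  =\sum_{C\subseteq K}(-1)^{|C|}V(C)^*V(C).
\]
The tuple $(V_i)_{i\in F}$ is \emph{Brehmer positive} if $\Delta_K(V)\geq0$ for
all $K\subseteq F$. Restricting $V$ to an invariant subspace restricts the
quadratic form of each $\Delta_K(V)$.
\item The \emph{regular evaluation} $f\mapsto f(V)$ of Laurent polynomials is
the linear map which sends $z^{\bn}$ to $(V^{\bn^-})^*V^{\bn^+}$.
\item $T[t]$ denotes the tuple $(T_1(t),\ldots,T_d(t))$.
\item $N$ denotes the operator on $\C^2$ with $N\be_1=\be_2$ and $N\be_2=0$.
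\end{itemize}

\subsection{Notions of dilation}

\begin{defn}\label{def:cone}
A set $\Omega\subseteq\R^d$ is a \emph{sign cone} if
$\R^d_{\geq0}\subseteq\Omega=-\Omega$, and $(c_it_i)_i\in\Omega$ whenever
$\bt\in\Omega$ and $c_1,\ldots,c_d\geq0$.
\end{defn}

Each $\Omega_L$ is a sign cone. Symmetry is no restriction, since
\eqref{eq:dilation} for $-\bt$ is the adjoint of \eqref{eq:dilation} for $\bt$.
In particular, unitary dilations correspond to the sign cone
$\R^d_{\geq0}\cup-\R^d_{\geq0}$.

A \emph{unitary dilation} of a commuting tuple $V$ on $\cH$ is a commuting tuple
$W$ of unitaries on a Hilbert space containing $\cH$, such that $V^{\bn}$ is the
compression of $W^{\bn}$ to $\cH$ for all $\bn\in\N_0^d$. We shall quote two
results from dilation theory. The first is And\^o's theorem \cite{Ando}: any two
commuting contractions have a unitary dilation. The second is
\cite[Theorem~I.7.1]{NF}: an operator-valued positive definite function
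$\varphi$ on a group $G$ with $\varphi(0)=I$ has the form $r^*U(\cdot)r$, where
$U$ is a unitary representation, $r$ is an isometry, and $U(G)r\cH$ is total.

\begin{lemma}\label{lem:limit}
Let $G$ be an abelian group and $0\in\Omega\subseteq G$. Let $(\varphi_\alpha)$
be a net of positive definite functions from $G$ to the contractions on $\cH$,
which converges on $\Omega$, pointwise in the weak operator topology, to a
function $\psi$ with $\psi(0)=I$. Then $\psi=r^*U(\cdot)r$ on $\Omega$, for a
unitary representation $U$ of $G$ and an isometry $r$ with $U(G)r\cH$ total.
\end{lemma}

\begin{proof}
By Tychonoff's theorem the net has a cluster point for pointwise weak operator
convergence on $G$. This is positive definite and agrees with $\psi$ on
$\Omega$. Now apply the second result quoted above.
\end{proof}

We also note that a positive definite function on a subgroup remains positive
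definite when extended by zero, as one sees by splitting the defining sums into
cosets.

\subsection{Dissipativity conditions on the generators}

For $K\subseteq[d]$ let $\cD_K$ be the space of vectors on which every product
$A_{i_1}\cdots A_{i_k}$ with distinct indices from $K$ is defined. Choose real
numbers $\lambda_i$ exceeding the growth bounds of the $T_i$. The resolvents
$R_i=(\lambda_i-A_i)^{-1}$ are Laplace transforms of the marginals, so they
commute with each other and with $T$. From $A_iR_i=\lambda_iR_i-I$ we see that
$R(K)=\prod_{i\in K}R_i$ maps $\cH$ into $\cD_K$, and that
\begin{equation}\label{eq:domain}
  A(C)R(K)=\prod_{i\in C}(\lambda_iR_i-I)\prod_{i\in K\setminus C}R_i
  \qquad(C\subseteq K),
\end{equation}
whatever the order of the factors of $A(C)$. Conversely, each $\xi\in\cD_K$
equals $R(K)\eta$ for $\eta=\prod_{i\in K}(\lambda_i-A_i)\xi$. Hence $R(K)$ is a
bijection from $\cH$ onto $\cD_K$. It follows that $\cD_K$ is dense and
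$T$-invariant, and that on $\cD_K$ the operators $A(C)$ commute with $T$ and
with the resolvents.

\begin{defn}
The \emph{dissipation form} $\fs_K:\cD_K\to\R$, of \emph{order} $|K|$, is given
by \eqref{eq:form}. The generators $(A_i)_{i\in F}$ are \emph{completely
dissipative} if $\fs_K\geq0$ on $\cD_K$ for all $K\subseteq F$. A subspace
$\cE\subseteq\cD_{[d]}$ is a \emph{joint core} if
$\prod_{i\in[d]}(\lambda_i-A_i)\cE$ is dense for some $\lambda_i$ as above.
\end{defn}

We have $\fs_\emptyset(\xi)=\|\xi\|^2$ and
$\fs_{\{i\}}(\xi)=-\Re\ip{A_i\xi}{\xi}$. For bounded generators, $\fs_K$ is the
quadratic form of the dissipation operator $S_{T,K}$ of \cite{Dahya1}, so the
two notions of complete dissipativity agree.

\section{Algebraic identities}\label{sec:alg}

\subsection{Dissipation forms and values of the semigroup}

As in \cite[\S6]{Dahya1}, we use the Laurent polynomials
\[
  p_K=\prod_{i\in K}(2-z_i-z_i^{-1})
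  =\sum_{C\subseteq K}\prod_{i\in C}(1-z_i^{-1})
   \prod_{j\in K\setminus C}(1-z_j).
\]
They satisfy $0\leq p_K\leq4^{|K|}$ on $\Torus^d$. If $K\in\Sigma_L$, then all
exponents of $p_K$ lie in $\Omega_L$.

\begin{prop}\label{prop:values}
Let $K\subseteq[d]$ and $\xi\in\cD_K$. Then, for $t>0$,
\begin{equation}\label{eq:integral}
  \ip{\Delta_K(T[t])\xi}{\xi}
  =2^{|K|}\int_{[0,t]^K}\fs_K(T(\bu)\xi)\,d\bu,
\end{equation}
where the coordinates of $\bu$ outside $K$ are zero. Furthermore,
\begin{equation}\label{eq:limit}
  \lim_{t\downarrow0}t^{-|K|}\ip{p_K(T[t])\xi}{\xi}=2^{|K|}\fs_K(\xi).
\end{equation}
\end{prop}

\begin{proof}
Let $i\in K$ and $K'\subseteq K\setminus\{i\}$. For $C\subseteq K'$ the vector
$A(C)\xi$ lies in the domain of $A_i$, and $A(C)T(\bu)\xi=T(\bu)A(C)\xi$. The
product rule therefore gives
\[
  \frac{\partial}{\partial u_i}\fs_{K'}(T(\bu)\xi)
  =-2\,\fs_{K'\cup\{i\}}(T(\bu)\xi),
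\]
and all these functions are continuous in $\bu$. Starting from
$\fs_\emptyset(T(\bu)\xi)=\|T(\bu)\xi\|^2$ and applying the fundamental theorem
of calculus once in each variable $u_i$ with $i\in K$, we obtain
\eqref{eq:integral}.

For $C\subseteq K$ put $\xi_C(t)=\prod_{i\in C}(I-T_i(t))\xi$. Then
$\xi_C(t)=(-1)^{|C|}\int_{[0,t]^C}T(\bu)A(C)\xi\,d\bu$, and so
$t^{-|C|}\xi_C(t)\to(-1)^{|C|}A(C)\xi$. Since
$\ip{p_K(T[t])\xi}{\xi}=\sum_{C\subseteq K}\ip{\xi_{K\setminus C}(t)}{\xi_C(t)}$,
this proves \eqref{eq:limit}.
\end{proof}

\subsection{Dissipation forms and cogenerators}

For $\lambda_i>0$ exceeding the growth bounds, consider the commuting bounded
operators $V_i=(\lambda_i+A_i)(\lambda_i-A_i)^{-1}$. When all $\lambda_i=1$
these are the \emph{cogenerators} of $T$.

\begin{prop}\label{prop:cayley}
For $\xi\in\cD_K$ and $\eta=\prod_{i\in K}(\lambda_i-A_i)\xi$ one has
\[
  \ip{\Delta_K(V)\eta}{\eta}=\Big(\prod_{i\in K}4\lambda_i\Big)\fs_K(\xi).
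\]
Hence $\fs_K\geq0$ on $\cD_K$ if and only if $\Delta_K(V)\geq0$.
\end{prop}

\begin{proof}
Consider real polynomials of degree at most one in each of the variables
$a_i,b_i$ ($i\in K$). Let $\Lambda$ be the linear map which sends
$\prod_{i\in C}a_i\prod_{i\in C'}b_i$ to $\ip{A(C)\xi}{A(C')\xi}$. As
$V(C)\eta=\prod_{i\in C}(\lambda_i+A_i)\prod_{i\in K\setminus C}(\lambda_i-A_i)\xi$,
we get
\begin{align*}
  \ip{\Delta_K(V)\eta}{\eta}
  &=\Lambda\Big(\prod_{i\in K}\big((\lambda_i-a_i)(\lambda_i-b_i)
    -(\lambda_i+a_i)(\lambda_i+b_i)\big)\Big)\\
  &=\Lambda\Big(\prod_{i\in K}-2\lambda_i(a_i+b_i)\Big)
   =\Big(\prod_{i\in K}4\lambda_i\Big)\fs_K(\xi).
\end{align*}
The last claim holds because $\eta$ runs through all of $\cH$.
\end{proof}

Passing to cogenerators is a classical device (see \cite[\S III.8]{NF} and
\cite{Slocinski}). We need to know that it respects regularity.

\begin{lemma}\label{lem:transfer}
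Let $\Omega$ be a sign cone, and let $U$ and $r$ be an $\Omega$-regular unitary
dilation of $T$. The cogenerators $V$ of $T$ and $W$ of $U$ satisfy
$(V^{\bn^-})^*V^{\bn^+}=r^*W^{\bn}r$ for all $\bn\in\Omega\cap\Z^d$. In
particular, $V$ has a unitary dilation.
\end{lemma}

\begin{proof}
The $W_i$ are commuting unitaries, being Cayley transforms of skew-adjoint
operators with commuting resolvents. Let $\nu=2e^{-t}dt-\delta_0$ on
$[0,\infty)$. As $V_i=2(I-A_i)^{-1}-I$, we have
$V_i^k=\int T_i(t)\,d\nu^{*k}(t)$ for $k\in\N_0$, and likewise
$W_i^{\pm k}=\int U(\pm t\be_i)\,d\nu^{*k}(t)$. If $\bn\in\Omega$, then
$(\operatorname{sgn}(n_i)t_i)_i\in\Omega$ for all $\bt\in\R^d_{\geq0}$. It
remains to integrate \eqref{eq:dilation} at these points against
$\bigotimes_i\nu^{*|n_i|}$.
\end{proof}

Any commuting nilpotent matrices $V_i$ are the cogenerators of a semigroup,
namely the one with generators $A_i=(V_i-I)(V_i+I)^{-1}$, each of which has
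spectrum $\{-1\}$. We call it the semigroup \emph{associated to $V$}.

\section{Main results}\label{sec:main}

We begin with a discrete lemma. The existence of a dilation in this situation
is known from \cite{GKVW,BD}, and the method, a defect operator combined with
And\^o's theorem, is in the spirit of that work. We give a proof because we need
regularity on all of $\Omega_L$.

\begin{lemma}\label{lem:discrete}
Let $L$ be admissible and $J=[d]\setminus L$. Let $V$ be a commuting tuple with
$\Delta_K(V)\geq0$ for all $K\in\Sigma_L$. For $0<\theta<1$ put
$\tilde V_j=\theta V_j$ for $j\in J$ and $\tilde V_l=V_l$ for $l\in L$. Then
there are commuting unitaries $W_1,\ldots,W_d$ and an isometry $r$ such that
\[
  (\tilde V^{\bn^-})^*\tilde V^{\bn^+}=r^*W^{\bn}r
  \qquad\text{for all }\bn\in\Omega_L\cap\Z^d.
\]
\end{lemma}

\begin{proof}
Since $\id-\theta^2\Phi_j=(1-\theta^2)\id+\theta^2(\id-\Phi_j)$, we have
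\[
  Q:=\Delta_J(\tilde V)=\sum_{K\subseteq J}c_K\Delta_K(V),\qquad
  c_K=(1-\theta^2)^{|J\setminus K|}\theta^{2|K|}>0.
\]
Thus $Q\geq c_\emptyset I$, and
$Q-V_l^*QV_l=\sum_{K\subseteq J}c_K\Delta_{K\cup\{l\}}(V)\geq0$ for $l\in L$.
So the operators $X_l=Q^{1/2}V_lQ^{-1/2}$, $l\in L$, are commuting
contractions. By And\^o's theorem they have a unitary dilation $(Y_l)_{l\in L}$
on some $\cK\supseteq\cH$. (If $L=\emptyset$, take $\cK=\cH$.)

Singletons belong to $\Sigma_L$, so $\|\tilde V_j\|\leq\theta$ for $j\in J$.
Telescoping in each variable then gives
\begin{equation}\label{eq:telescope}
  \sum_{\bm\in\N_0^J}(\tilde V^{\bm})^*Q\tilde V^{\bm}=I.
\end{equation}
Define $r:\cH\to\ell^2(\Z^J;\cK)$ by $(r\xi)(\bm)=Q^{1/2}\tilde V^{\bm}\xi$ for
$\bm\in\N_0^J$, and $(r\xi)(\bm)=0$ otherwise. This is an isometry by
\eqref{eq:telescope}. The formulae $(W_jf)(\bm)=f(\bm+\be_j)$ for $j\in J$ and
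$(W_lf)(\bm)=Y_lf(\bm)$ for $l\in L$ define commuting unitaries.

Let $\bn=(\bk,\bl)$ with $\bk\in\Z^J$ and $\bl\in\N_0^L$. As $\bk^+$ and
$\bk^-$ have disjoint supports, $\bm+\bk^+$ and $\bm+\bk^-$ both lie in
$\N_0^J$ exactly when $\bm$ does. Hence
\begin{align*}
  \ip{W^{\bn}r\xi}{r\eta}
  &=\sum_{\bm\in\Z^J}\ip{Y^{\bl}(r\xi)(\bm+\bk^+)}{(r\eta)(\bm+\bk^-)}\\
  &=\sum_{\bm\in\N_0^J}
    \ip{Q^{1/2}\tilde V^{\bm}\tilde V^{\bk^+}V^{\bl}\xi}
       {Q^{1/2}\tilde V^{\bm}\tilde V^{\bk^-}\eta}
   =\ip{\tilde V^{\bn^+}\xi}{\tilde V^{\bn^-}\eta},
\end{align*}
where we used $X^{\bl}Q^{1/2}=Q^{1/2}V^{\bl}$ and then \eqref{eq:telescope}.
The remaining points of $\Omega_L\cap\Z^d$ have $-\bl\in\N_0^L$, and for these
the claim follows by taking adjoints.
\end{proof}

\subsection{Classification of dilatability}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We use the auxiliary statement
\begin{enumerate}
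\item[(B)] $\Delta_K(T[t])\geq0$ for all $t>0$ and all $K\in\Sigma_L$.
\end{enumerate}
It implies that $T$ is contractive, because singletons belong to $\Sigma_L$.

\emph{(1)$\,\Rightarrow\,$(2).} If $f$ is a Laurent polynomial with exponents in
$\Omega_L$, then \eqref{eq:dilation}, applied to each monomial, gives
\begin{equation}\label{eq:compress}
  f(T_1(t_1),\ldots,T_d(t_d))=r^*f(U(t_1\be_1),\ldots,U(t_d\be_d))r
  \qquad(\bt\in\R^d_{\geq0}).
\end{equation}
For $K\in\Sigma_L$ we may take $f=p_K$. By the spectral theorem
$p_K(T[t])\geq0$, and so $\fs_K\geq0$ by \eqref{eq:limit}.

\emph{(2)$\,\Rightarrow\,$(B).} This follows from \eqref{eq:integral}, since
$\cD_K$ is dense and $T$-invariant.

\emph{(B)$\,\Rightarrow\,$(1).} We discretise, as in \cite{Ptak}. Let
$G\subseteq\R^d$ be the group of points with dyadic rational coordinates. For
$h=2^{-k}$ apply Lemma~\ref{lem:discrete} to $V=T[h]$ with $\theta=e^{-h^2}$.
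Put $\varphi_k(h\bn)=r^*W^{\bn}r$ for $\bn\in\Z^d$, and $\varphi_k=0$ elsewhere
on $G$. Then $\varphi_k$ is positive definite, and
\[
  \varphi_k(\bt)=\exp\Big(-h\sum_{j\in J}|t_j|\Big)\,T(\bt^-)^*T(\bt^+)
  \qquad\text{for }\bt\in\Omega_L\cap h\Z^d.
\]
Letting $k\to\infty$, we obtain from Lemma~\ref{lem:limit} a unitary
representation $U$ of $G$ on some $\cH'$ and an isometry $r$, with $U(G)r\cH$
total, such that \eqref{eq:dilation} holds on $\Omega_L\cap G$. For dyadic $t$,
\begin{equation}\label{eq:cont}
  \|U(t\be_i)r\xi-r\xi\|^2=2\Re\ip{\xi-T_i(|t|)\xi}{\xi}\longrightarrow0
  \qquad(t\to0).
\end{equation}
As $U$ is commutative and isometric, $U(t\be_i)\to I$ strongly on the total set
$U(G)r\cH$, and hence on $\cH'$. So every orbit of $U$ is uniformly continuous,
and $U$ extends to a strongly continuous unitary representation of $\R^d$. Both
sides of \eqref{eq:dilation} are weakly continuous in $\bt$, and $\Omega_L\cap G$
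is dense in $\Omega_L$. Thus (1) holds.

\emph{(2)$\,\Leftrightarrow\,$(3).} The space $\cD_{[d]}$ is a joint core, so
(2) implies (3). Assume (3) and let $K\in\Sigma_L$. By \eqref{eq:domain}, the
quadratic form $\eta\mapsto\fs_K(R([d])\eta)$ is bounded. It is non-negative on
a dense subspace, so $\fs_K\geq0$ on $\cD_{[d]}$. For large $\mu$ the operators
$M_\mu=\prod_{i\notin K}\mu(\mu-A_i)^{-1}$ map $\cD_K$ into $\cD_{[d]}$ and
commute there with $A(C)$ for $C\subseteq K$. They converge strongly to $I$ as
$\mu\to\infty$. Hence $\fs_K(\xi)=\lim_\mu\fs_K(M_\mu\xi)\geq0$ for
$\xi\in\cD_K$.

\emph{(2)$\,\Leftrightarrow\,$(4).} Both statements imply contractivity, so this
is Proposition~\ref{prop:cayley}.

\emph{(1)$\,\Rightarrow\,$(5)$\,\Rightarrow\,$(B).} For the first implication
take a constant net. For the second, every member of the net satisfies (B).
The quantity $\ip{\Delta_K(T[t])\xi}{\xi}$ is a fixed linear combination of
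finitely many terms $\|T(\bu)\xi\|^2$, so (B) passes to the limit.
\end{proof}

One need not know in advance that the operators generate commuting semigroups.

\begin{cor}[Generation]
Let $\cE\subseteq\cH$ be a dense subspace and let $A_1,\ldots,A_d:\cE\to\cE$ be
commuting linear maps such that $\prod_i(I-A_i)\cE$ is dense. Let $L$ be
admissible, and suppose that \eqref{eq:form} is non-negative for all $\xi\in\cE$
and $K\in\Sigma_L$. Then the closures of the $A_i$ generate commuting
$C_0$-semigroups which have an $\Omega_L$-regular unitary dilation.
\end{cor}

\begin{proof}
Each $A_i$ is dissipative and $I-A_i$ has dense range. By the Lumer--Phillips
theorem \cite[Theorem~II.3.15]{EN}, the closure $\bar A_i$ generates a
contractive semigroup. With $R_i=(I-\bar A_i)^{-1}$, both $R_iR_j$ and $R_jR_i$
invert $(I-A_i)(I-A_j)$ on its range, which is dense for $i\neq j$. So the
resolvents commute, and therefore so do the semigroups. Now $\cE$ is a joint
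core, and Theorem~\ref{thm:class} applies.
\end{proof}

\subsection{Infinitely many commuting $C_0$-semigroups}

\begin{cor}
Let $(T_i)_{i\in\mathcal I}$ be any commuting family of $C_0$-semigroups, and let
$L\subseteq\mathcal I$ have zero or two elements. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item There are commuting unitary $C_0$-groups $(U_i)_{i\in\mathcal I}$ and an
isometry $r$ such that \eqref{eq:dilation} holds, with $U(\bt)=\prod_iU_i(t_i)$,
for all finitely supported $\bt$ satisfying $t_pt_q\geq0$ for $p,q\in L$.
\item $\fs_K\geq0$ on $\cD_K$ for all finite $K\subseteq\mathcal I$ with
$|K\cap L|\leq1$.
\end{enumerate}
\end{cor}

\begin{proof}
Applying Theorem~\ref{thm:class} to finite subfamilies shows that (1) implies
(2). Assume (2), and let $G$ be the group of finitely supported
$\bt\in\R^{\mathcal I}$. For each finite $F\supseteq L$ the theorem provides a
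positive definite function on $\R^F$ with the required values. Extend it by
zero to $G$, and apply Lemma~\ref{lem:limit} as $F$ increases. The groups
$U_i(t)=U(t\be_i)$ are strongly continuous by the argument at \eqref{eq:cont}.
\end{proof}

\subsection{Sharp norm conditions}

The idea is to choose the Cayley transform so that it centres the disc
containing the generator, and then to use Brehmer's observation that
$\sum_i\|V_i\|^2\leq1$ implies Brehmer positivity (see \cite[\S I.9]{NF}).

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Given $\omega_i>0$, put $\lambda_i=\omega_i(1-\rho_i^2)/(1+\rho_i^2)$, so that
$\lambda_i^2=(1-\kappa_i^2)\omega_i^2$. Expanding the norms, one finds
\begin{equation}\label{eq:disc}
  \rho_i^2\|(\lambda_i-A_i)\xi\|^2-\|(\lambda_i+A_i)\xi\|^2
  =(1-\rho_i^2)\big(\kappa_i^2\omega_i^2\|\xi\|^2-\|(A_i+\omega_i)\xi\|^2\big).
\end{equation}

Suppose that $\sum_i\rho_i^2\leq1$ and that the norm conditions hold. As
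$\kappa_i<1$, each $A_i$ is dissipative. By \eqref{eq:disc} the operator
$V_i=(\lambda_i+A_i)(\lambda_i-A_i)^{-1}$ has norm at most $\rho_i$. The
recursion $\Delta_{K\cup\{i\}}(V)=\Delta_K(V)-V_i^*\Delta_K(V)V_i$ shows by
induction that
\[
  0\leq\Big(1-\sum_{i\in K}\rho_i^2\Big)I\leq\Delta_K(V)\leq I
  \qquad(K\subseteq[d]).
\]
By Proposition~\ref{prop:cayley} and Theorem~\ref{thm:class}, $T$ has a regular
unitary dilation.

Suppose instead that $\sum_i\rho_i^2>1$. Take $\omega_i=1$ and
$A_i=\lambda_i(2\rho_iN-I)$ on $\C^2$. Then $V_i=\rho_iN$, so the norm
conditions hold by \eqref{eq:disc}. But
$\Delta_{[d]}(V)=I-\sum_i\rho_i^2N^*N$ is not positive, so there is no regular
unitary dilation.

Finally, $\rho\mapsto2\rho/(1+\rho^2)$ is an increasing bijection of $[0,1)$,
and it takes $d^{-1/2}$ to $2\sqrt d/(d+1)$.
\end{proof}

For $d\geq3$ the same proof with $|L|=2$ shows that the constant
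$2\sqrt{d-1}/d$ suffices for a unitary dilation.

\section{Examples}\label{sec:ex}

We first show what changes for unbounded generators. We then construct the
counterexample behind Theorem~\ref{thm:opt} and reduce it to matrices.

\subsection{The translation semigroup}

Let $T_1=T_2$ be left translation on $L^2(0,\infty)$. The generator is
differentiation on the Sobolev space $H^1$, and $\cD_{\{1,2\}}=H^2$. Integration
by parts gives
\[
  \fs_{\{1\}}(f)=\fs_{\{2\}}(f)=\tfrac12|f(0)|^2,\qquad
  \fs_{\{1,2\}}(f)=-\tfrac12\Re\big(f'(0)\overline{f(0)}\big).
\]
So there is no regular unitary dilation. Yet all three forms are non-negative
on the smooth compactly supported functions on $[0,\infty)$ which are constant
near $0$, and these form an invariant core for each generator. Hence the joint
core in Theorem~\ref{thm:class} cannot be replaced by a common invariant core.

Replacing $A_i$ by $A_i-\omega_i$ adds
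$\frac12(\omega_1+\omega_2)|f(0)|^2+\omega_1\omega_2\|f\|^2$ to
$\fs_{\{1,2\}}(f)$. The sum is still negative if $f(0)=1$, $\|f\|\leq1$ and
$f'(0)$ is large and positive. So, in contrast with the bounded case
\cite[Corollary~1.2]{Dahya1}, no exponential rescaling produces a regular
unitary dilation.

\subsection{A non-dilatable tuple with large Brehmer positive subtuples}

Like Parrott \cite{Parrott}, we exploit the fact that any unitary dilation $W$
of $V$ satisfies
\begin{equation}\label{eq:rigid}
  \|V^{\bn}\xi\|=\|\xi\|\quad\Longrightarrow\quad W^{\bn}\xi=V^{\bn}\xi
  \qquad(\bn\in\N_0^d),
\end{equation}
because a projection fixes the vectors whose norm it preserves. Here the
obstruction will be measure-theoretic. One vector is forced to have a singular
spectral measure, another is forced to have Lebesgue spectral measure, and the
last operator maps the first vector to the second. For a related phenomenon,
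the failure of commutant lifting to \emph{regular} dilations, see M\"uller
\cite{Muller}.

\begin{prop}\label{prop:example}
For every $d\geq3$ there is a commuting $d$-tuple $V$ of contractions which has
no unitary dilation, although $\Delta_K(V)\geq0$ whenever $K\subseteq[d-1]$ or
$|K|\leq d-2$.
\end{prop}

\begin{proof}
\emph{Construction.} Put $n=d-1$ and let $\Pi$ be the set of two-element subsets
of $[n]$. Let $S$ be the unilateral shift on $\ell^2=\ell^2(\N_0)$. We define
commuting contractions $V_1,\ldots,V_n$ on
$\cG=\cG_0\oplus\bigoplus_{\pi\in\Pi}\cG_\pi$, one summand at a time.
\begin{itemize}
\item $\cG_0=\bigotimes_{i\in[n]}\ell^2$ has standard basis $g_\beta$
($\beta\in\N_0^n$). Here $V_i$ acts as $S^*$ in the factor $i$.
\item For $\pi=\{j,k\}$, the space
$\cG_\pi=\ell^2\otimes\bigotimes_{i\in[n]\setminus\pi}\ell^2$ has standard basis
$g^\pi_{a,\beta}$ ($a\in\N_0$, $\beta\in\N_0^{[n]\setminus\pi}$). Here both $V_j$
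and $V_k$ act as $S$ in the first factor, and $V_i$ acts as $S^*$ in the factor
$i$ for $i\notin\pi$.
\end{itemize}
Let $\cG_\pi^+$ be the closed span of the $g^\pi_{a,\beta}$ with $a\geq1$, and
set
\[
  x=\sum_{\pi\in\Pi}g^\pi_{0,0},\qquad
  \cH_1=\cG_0\oplus\bigoplus_{\pi\in\Pi}\cG_\pi^+,\qquad
  \cH=\C x\oplus\cH_1.
\]
For $i\in[n]$ we have $V_i\cH_1\subseteq\cH_1$ and
$V_ix=\sum_{\pi\ni i}g^\pi_{1,0}\in\cH_1$. We restrict $V_1,\ldots,V_n$ to $\cH$
and define
\[
  V_d(cx+y)=c\,g_0\qquad(c\in\C,\ y\in\cH_1).
\]
This is a contraction since $\|x\|\geq1$. For $i\in[n]$ we have $V_dV_i=0$,
because $V_i\cH\subseteq\cH_1$, and $V_iV_d=0$, because $V_ig_0=0$. So $V$ is a
commuting tuple.

\emph{Positivity.} Let $K\subseteq[n]$. We compute $\Delta_K$ on $\cG$. On
$\cG_\pi$ it vanishes if $K$ meets $\pi$, since then one of the operators
involved is an isometry. On $\cG_0$, and on $\cG_\pi$ when $K\cap\pi=\emptyset$,
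it acts as $I-SS^*$ in each factor $i\in K$ and as the identity in the others.
So $\Delta_K$ is an orthogonal projection on $\cG$ which fixes $g_0$, and which
fixes $g^\pi_{0,0}$ whenever $K\cap\pi=\emptyset$. Restricting to $\cH$ gives
$\Delta_K(V)\geq0$.

If moreover $|K|\leq n-2$, choose $\pi\in\Pi$ disjoint from $K$. For
$\xi=cx+y\in\cH$,
\[
  \ip{\Delta_{K\cup\{d\}}(V)\xi}{\xi}
  =\ip{\Delta_K\xi}{\xi}-|c|^2\ip{\Delta_Kg_0}{g_0}
  \geq|\ip{\xi}{g^\pi_{0,0}}|^2-|c|^2=0.
\]
This covers all sets of size at most $d-2$ which contain $d$.

\emph{Spectral measures in a dilation.} Suppose that $W$ is a unitary dilation
of $V$. Let $E$ be the joint spectral measure of $(W_1,\ldots,W_n)$ on
$\Torus^n$, and write $\mu_\zeta=\ip{E(\cdot)\zeta}{\zeta}$. Thus
$\int z^\gamma\,d\mu_\zeta=\ip{W^\gamma\zeta}{\zeta}$ for $\gamma\in\Z^n$. Let
$m_0$ be the Haar measure of $\Torus^n$. For $\pi=\{j,k\}$ let $m_\pi$ be the
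Haar measure of the subgroup $X_\pi=\{z\in\Torus^n\mid z_j=z_k\}$. Note that
$m_0(X_\pi)=0$, and that $m_{\pi'}(X_\pi)=0$ for $\pi'\neq\pi$.

Since $V^\beta g_\beta=g_0$, we have $W^{-\beta}g_0=g_\beta$ by
\eqref{eq:rigid}. Hence $\ip{W^\gamma g_0}{g_0}=\ip{g_{\gamma^-}}{g_{\gamma^+}}$
vanishes for $\gamma\neq0$, and $\mu_{g_0}=m_0$.

Now fix $\pi=\{j,k\}$ and put $v=g^\pi_{1,0}$. By \eqref{eq:rigid} we have
$W_jv=W_kv$, and
\[
  W_j^aW^{-\beta}v=g^\pi_{1+a,\beta}\qquad
  \text{for }a\in\N_0,\ \beta\in\N_0^{[n]\setminus\pi}.
\]
For $\gamma\in\Z^n$ let $a=\gamma_j+\gamma_k$, and let $\beta$ be the
restriction of $\gamma$ to $[n]\setminus\pi$. Then
\[
  \ip{W^\gamma v}{v}=\ip{W_j^aW^\beta v}{v}
  =\ip{g^\pi_{1+a^+,\beta^-}}{g^\pi_{1+a^-,\beta^+}},
\]
which is $1$ if $a=0$ and $\beta=0$, and is $0$ otherwise. These are the moments
of $m_\pi$, so $\mu_v=m_\pi$. The unit vector $y_\pi=W_j^*v$ has the same
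spectral measure, and
\[
  \ip{x}{y_\pi}=\ip{W_jx}{v}=\ip{V_jx}{v}=1.
\]

\emph{The contradiction.} We have $E(X_\pi)y_\pi=y_\pi$, and
$E(X_\pi)y_{\pi'}=0$ for $\pi'\neq\pi$. So the vectors $y_\pi$ are orthonormal.
As $\|x\|^2=|\Pi|$, it follows that $\|x-\sum_\pi y_\pi\|^2=0$. Therefore
$E(X)x=x$ for $X=\bigcup_\pi X_\pi$. On the other hand $E(X)g_0=0$, because
$m_0(X)=0$. Since $W_d$ commutes with $E(X)$,
\[
  1=\ip{V_dx}{g_0}=\ip{W_dE(X)x}{g_0}=\ip{W_dx}{E(X)g_0}=0,
\]
which is absurd.
\end{proof}

\subsection{Reduction to matrices}

\begin{lemma}\label{lem:matrices}
Let $\Sigma$ be a collection of subsets of $[d]$ which is closed under taking
subsets. Suppose that some commuting tuple $V$ with $\Delta_K(V)\geq0$ for all
$K\in\Sigma$ has no unitary dilation. Then there is such a tuple consisting of
nilpotent matrices.
\end{lemma}

\begin{proof}
We damp $V$ by a hypercontractive weighted shift. For $R\in\N$ put
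$w(t)=\max\{1-t/R,0\}^d$. On $\C^R$, with basis $f_0,\ldots,f_{R-1}$ and the
convention $f_R=0$, define $Z_Rf_k=(w(k+1)/w(k))^{1/2}f_{k+1}$. Write
$\Psi(X)=Z_R^*XZ_R$. For $0\leq l\leq d$ the operator $D_l=(\id-\Psi)^l(I)$ is
diagonal, with entries
\[
  \frac1{w(k)}\sum_{i=0}^l(-1)^i\binom li w(k+i)
  =\frac1{w(k)}\int_{[0,1]^l}(-1)^lw^{(l)}(k+u_1+\cdots+u_l)\,d\bu\geq0.
\]
Consider the tuple $V\otimes Z_R=(V_i\otimes Z_R)_i$. From
$\id-\Phi_i\otimes\Psi=(\id-\Phi_i)\otimes\id+\Phi_i\otimes(\id-\Psi)$ we get
\[
  \Delta_K(V\otimes Z_R)
  =\sum_{C\subseteq K}V(C)^*\Delta_{K\setminus C}(V)V(C)\otimes D_{|C|}\geq0
  \qquad(K\in\Sigma).
\]
Let $u_R=M^{-1/2}\sum_{k<M}f_k$ with $M=\lceil\sqrt R\,\rceil$. Since $w\to1$
uniformly on $[0,M]$, we have $\ip{Z_R^lu_R}{u_R}\to1$ as $R\to\infty$, for each
fixed $l$.

For a finite-dimensional subspace $\cE\subseteq\cH$, restrict $V\otimes Z_R$ to
the smallest invariant subspace containing $\cE\otimes u_R$. As $Z_R^R=0$, this
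subspace is finite-dimensional and the restricted operators are nilpotent. They
inherit the inequalities above.

Suppose that each of these restrictions had a unitary dilation $W$. Let $P_\cE$
be the projection onto $\cE$ and put $\iota\xi=P_\cE\xi\otimes u_R$. The
functions $\varphi_{\cE,R}(\bn)=\iota^*W^{\bn}\iota$ on $\Z^d$ are positive
definite with contractive values. For $\bn\in\N_0^d$,
\[
  \varphi_{\cE,R}(\bn)
  =\ip{Z_R^{n_1+\cdots+n_d}u_R}{u_R}\,P_\cE V^{\bn}P_\cE\longrightarrow V^{\bn}
\]
weakly, as $\cE$ and $R$ increase. By Lemma~\ref{lem:limit}, $V$ would have a
unitary dilation. So one of the restrictions has none.
\end{proof}

We can now prove Theorem~\ref{thm:opt} and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Assume (1). Then there is an admissible $L$ such that each $K\in\Sigma_L$ is
contained in a member of $\cF$. Indeed, take $L=\emptyset$ if $[d]\in\cF$, and
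$L=\{p,q\}$ if $\cF$ contains $[d]\setminus\{p\}$ and $[d]\setminus\{q\}$. So (2)
follows from Theorem~\ref{thm:class}, and (3) is a special case of (2).
Statement (4) follows from Lemmata~\ref{lem:discrete} and \ref{lem:limit} by
letting $\theta\to1$.

Assume that (1) fails. After relabelling, every member of $\cF$ belongs to
\[
  \Sigma=\{K\subseteq[d]\mid K\subseteq[d-1]\text{ or }|K|\leq d-2\}.
\]
This collection is closed under taking subsets and contains all singletons. By
Proposition~\ref{prop:example} and Lemma~\ref{lem:matrices}, there is a
commuting tuple $V$ of nilpotent matrices with $\Delta_K(V)\geq0$ for all
$K\in\Sigma$ and with no unitary dilation. So (4) fails. By
Proposition~\ref{prop:cayley}, the semigroup associated to $V$ satisfies
$\fs_K\geq0$ for all $K\in\Sigma$, and in particular it is contractive. By
Lemma~\ref{lem:transfer} it has no unitary dilation. So (3) and (2) fail.
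\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nofurther}]
Call a two-element set $\{i,j\}$ \emph{free} if
$\Omega\subseteq\Omega_{\{i,j\}}$. If $\{i,j\}$ is not free, then the sign cone
$\Omega$ contains the whole plane $\R\be_i+\R\be_j$.

\emph{No member of $\Sigma$ contains a free pair.} Let $\{i,j\}$ be free. Put
$V_i=V_j=N$ and $V_k=0$ for all other $k$. Then $\Delta_K(V)\geq0$ exactly when
$\{i,j\}\not\subseteq K$. By Theorem~\ref{thm:class} the associated semigroup
has an $\Omega_{\{i,j\}}$-regular, and hence an $\Omega$-regular, unitary
dilation. By hypothesis it satisfies $\fs_K\geq0$ for all $K\in\Sigma$. So no
such $K$ contains $\{i,j\}$.

\emph{There is at most one free pair.} Otherwise $d\geq3$ and
$[d]\notin\Sigma$. Also, $[d]\setminus\{i\}$ can belong to $\Sigma$ only if $i$
lies in every free pair, which holds for at most one $i$. Then
Theorem~\ref{thm:opt} provides a finite-dimensional semigroup with $\fs_K\geq0$
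for all $K\in\Sigma$ and no unitary dilation, contrary to the hypothesis. This
also proves the last assertion of the corollary, since for unitary dilations
every pair is free.

\emph{Every non-empty $F$ containing no free pair belongs to $\Sigma$.} Suppose
that $F\notin\Sigma$ and let $m=|F|$. Set $A_k=0$ for $k\notin F$, so that
$\fs_K=0$ unless $K\subseteq F$. If $m=1$, take $\cH=\C$ and $A_i=1$ for the
index $i\in F$. Then $\fs_K=0$ for all $K\in\Sigma$, but $T$ is not contractive,
a contradiction.

If $m\geq2$, we use a version of the example in \cite[\S5.3]{Dahya1}. For
$i\in F$ let $A_i$ have cogenerator $V_i=(m-1)^{-1/2}N$. Then $\fs_K\geq0$ for
all $K\neq F$, so $T$ has an $\Omega$-regular unitary dilation. By
Lemma~\ref{lem:transfer}, for distinct $i,j\in F$,
\[
  \ip{W_i^*r\be_2}{W_j^*r\be_2}=\ip{V_j\be_2}{V_i\be_2}=0,\qquad
  \ip{r\be_1}{W_i^*r\be_2}=\ip{V_i\be_1}{\be_2}=(m-1)^{-1/2}.
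\]
Bessel's inequality gives $m/(m-1)\leq1$, again a contradiction.

Hence $\Sigma=\Sigma_L$, where $L$ is the free pair if there is one, and is
empty otherwise.
\end{proof}

\section{Application to the von Neumann polynomial inequality}\label{sec:vN}

The first proof follows the argument of \cite[\S6]{Dahya1}, with
\eqref{eq:limit} in place of norm convergence.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $T$ has an $\Omega_L$-regular unitary dilation, then \eqref{eq:vN} follows
from \eqref{eq:compress} and the spectral theorem. Conversely, assume
\eqref{eq:vN} for $\bt$ near $0$, and let $K\in\Sigma_L$. The Laurent polynomial
$f=1-4^{-|K|}p_K$ has exponents in $\Omega_L$ and maps $\Torus^d$ into $[0,1]$.
So $\|I-4^{-|K|}p_K(T[t])\|\leq1$ for small $t>0$. As $p_K(T[t])$ is
self-adjoint, it is positive. By \eqref{eq:limit}, $\fs_K\geq0$ on $\cD_K$.
\end{proof}

The first counterexamples to von Neumann's inequality in three variables are in
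\cite{Varopoulos}, and semigroup versions are in \cite{Dahya3}. The point of
Proposition~\ref{prop:nine} is that two of the three marginals doubly commute,
and so have completely dissipative generators. It is suggested by the role of
$z_1+z_2$ in the failure of Nehari's theorem with constant one on the bidisc
\cite{OS}.

\begin{proof}[Proof of Proposition~\ref{prop:nine}]
Let $Z$ be the forward shift on $\C^3$, so that $Z^3=0$. On $\C^3\otimes\C^3$,
with basis $f_{ab}$ ($0\leq a,b\leq2$), put
\[
  V_1=Z\otimes I,\qquad V_2=I\otimes Z,\qquad
  V_3=\tfrac1{\sqrt2}V_1V_2(V_1+V_2).
\]
The operator $V_3$ sends $f_{00}$ to $(f_{21}+f_{12})/\sqrt2$, sends each of
$f_{10}$ and $f_{01}$ to $f_{22}/\sqrt2$, and annihilates the other basis
vectors. So the $V_i$ are commuting nilpotent contractions, and $V_1,V_2$ doubly
commute. Let $\varepsilon=1/120$ and
\[
  h=\tfrac1{\sqrt2}z_3(z_1+z_2)-\tfrac{23}{24}z_1^2z_2^2-\tfrac12z_1^3z_2
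    +\tfrac1{24}z_1^4,\qquad g=z_1^2z_2^2+\varepsilon h.
\]
As $V_1^3=V_2^3=0$, we have $h(V)=\frac1{24}V_1^2V_2^2$, and so
$\|g(V)\|=1+\varepsilon/24$.

For $z\in\Torus^3$ put $c=\Re(z_1\bar z_2)$. Then
\[
  \Re(\bar z_1^2\bar z_2^2h)\leq\sqrt{1+c}-\Big(1+\frac c2-\frac{c^2}{12}\Big)
  \leq0,
\]
because the bracket is positive and its square equals
$1+c+\frac{c^2}{12}(1-c)+\frac{c^4}{144}$. Since $|h|\leq3$ on $\Torus^3$,
\[
  \sup_{\Torus^3}|g|^2\leq1+9\varepsilon^2<1+\varepsilon/12<\|g(V)\|^2.
\]

Let $T$ be the semigroup associated to $V$. It is contractive, and $T_1,T_2$
doubly commute. For $t>0$ the function $\psi_t(z)=(t-1+z)/(t+1-z)$ is
holomorphic on the disc of radius $1+t$ and maps the closed unit disc into
itself. Moreover $\psi_t(T_i(t))\to V_i$ as $t\downarrow0$, because
$(T_i(t)-I)/t\to A_i$. So for small $t$ the function
$g(\psi_t(z_1),\psi_t(z_2),\psi_t(z_3))$ violates \eqref{eq:vN} at
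$\bt=(t,t,t)$. Its Taylor series converges absolutely on the closed polydisc,
so a sufficiently long partial sum also violates \eqref{eq:vN}.
\end{proof}

\begin{rem}
Thus for $d=3$, condition (1) of Theorem~\ref{thm:opt} is also necessary and
sufficient for the scalar von Neumann inequality to be guaranteed. For $d\geq4$
our examples rule out unitary dilations, but we do not know whether they can be
chosen to violate \eqref{eq:vN} for a scalar polynomial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ando} T.~And\^o, \emph{On a pair of commutative contractions},
Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{BD} S.~Barik and B.~K.~Das, \emph{Isometric dilations of commuting
contractions and Brehmer positivity}, Complex Anal. Oper. Theory \textbf{16}
(2022); arXiv:2004.12610.

\bibitem{Brehmer} S.~Brehmer, \emph{\"Uber vertauschbare Kontraktionen des
Hilbertschen Raumes}, Acta Sci. Math. (Szeged) \textbf{22} (1961), 106--111.

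\bibitem{Dahya1} R.~Dahya, \emph{Dilations of commuting $C_0$-semigroups with
bounded generators and the von Neumann polynomial inequality}, J. Math. Anal.
Appl. \textbf{523} (2023); arXiv:2210.02353.

\bibitem{Dahya2} R.~Dahya, \emph{Characterisations of dilations via
approximants, expectations, and functional calculi}, J. Math. Anal. Appl.
\textbf{529} (2024); arXiv:2301.13834.

\bibitem{Dahya3} R.~Dahya, \emph{Interpolation and non-dilatable families of
$C_0$-semigroups}, Banach J. Math. Anal. \textbf{18} (2024); arXiv:2307.08565.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for linear
evolution equations}, Springer, New York, 2000.

\bibitem{GS} D.~Ga\c spar and N.~Suciu, \emph{On the intertwinings of regular
dilations}, Ann. Polon. Math. \textbf{66} (1997), 105--121.

\bibitem{GKVW} A.~Grinshpan, D.~S.~Kaliuzhnyi-Verbovetskyi, V.~Vinnikov and
H.~J.~Woerdeman, \emph{Classes of tuples of commuting contractions satisfying
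the multivariable von Neumann inequality}, J. Funct. Anal. \textbf{256} (2009),
3035--3054.

\bibitem{LeMerdy} C.~Le~Merdy, \emph{On dilation theory for $c_0$-semigroups on
Hilbert space}, Indiana Univ. Math. J. \textbf{45} (1996), 945--959.

\bibitem{Muller} V.~M\"uller, \emph{Commutant lifting theorem for $n$-tuples of
contractions}, Acta Sci. Math. (Szeged) \textbf{59} (1994).

\bibitem{OS} J.~Ortega-Cerd\`a and K.~Seip, \emph{A lower bound in Nehari's
theorem on the polydisc}, J. Anal. Math. \textbf{118} (2012), 339--342.

\bibitem{Parrott} S.~Parrott, \emph{Unitary dilations for commuting
contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Ptak} M.~Ptak, \emph{Unitary dilations of multi-parameter semigroups of
operators}, Ann. Polon. Math. \textbf{45} (1985), 237--243.

\bibitem{SV} E.~Shamovich and V.~Vinnikov, \emph{Dilations of semigroups of
contractions through vessels}, Integral Equations Operator Theory \textbf{87}
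(2017), 45--80.

\bibitem{Slocinski} M.~S\l oci\'nski, \emph{Unitary dilation of two-parameter
semi-groups of contractions}, Bull. Acad. Polon. Sci. \textbf{22} (1974),
1011--1014.

\bibitem{NF} B.~Sz.-Nagy and C.~Foia\c s, \emph{Harmonic analysis of operators
on Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem{Varopoulos} N.~Th.~Varopoulos, \emph{On an inequality of von Neumann
and an application of the metric theory of tensor products to operators
theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.

\end{thebibliography}

\end{document}
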